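\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{rema}{Remark}
\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cO}{{\mathcal O}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\coker}{coker}
\title{An elementary proof of Voisin's theorem on\\
the K\"ahler Hodge conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

For a compact K\"ahler manifold $X$, write
$$\Hdg^{2k}(X)=H^{2k}(X,\QQ)\cap H^{k,k}(X)$$
for the space of Hodge classes of degree $2k$. It contains the classes
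of the analytic subvarieties of codimension $k$, and also the $k$-th
Chern classes of the coherent analytic sheaves on $X$. When $X$ is
projective, these two kinds of classes span the same subspace, and the
Hodge conjecture predicts that it is all of $\Hdg^{2k}(X)$.

On a non-algebraic torus there can be too few subvarieties for such a
statement to hold \cite{Zu}. Coherent sheaves supply more classes in
general, but Voisin \cite{V02} showed that they do not suffice either.

\begin{theo}[Voisin]\label{main}
There is a complex torus $X$ of dimension $4$ with $\Hdg^4(X)\neq0$, on
which $c_2(\cF)=0$ for every coherent analytic sheaf $\cF$.
\end{theo}

Voisin takes for $X$ a general torus of Weil type. She reduces to a
stable sheaf, makes it locally free on a blow-up, applies the
Uhlenbeck--Yau theorem \cite{UY}, and estimates the curvature as the
K\"ahler metric degenerates. A shorter variant, suggested by Teleman and
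recorded in \cite{V02}, quotes instead the theorem of Bando and Siu
\cite{BS} on stable reflexive sheaves; see also
\cite[Section 8]{Ve}. These are the only proofs we know of, and both
depend on solving the Hermite--Einstein equation. Checking that $X$ has
the required properties takes further input: the structure of the
subvarieties of a simple torus, the Hodge classes of a general abelian
fourfold of Weil type, and a deformation argument.

The proof given here uses none of this. We take $X=C\times Y$, where $C$
is an elliptic curve and $Y$ is a three-dimensional torus with no nonzero
Hodge class of degree $2$ or $4$. The point is that $X$ is then
\emph{projective over $Y$}. In Section \ref{van} we deduce, by an
induction on the rank, that the Grothendieck group of coherent sheaves
on $X$ is generated by external tensor products. The Chern classes
therefore never reach the K\"unneth component $H^1(C)\otimes H^3(Y)$. In
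Section \ref{ex} we write down $C$ and $Y$ explicitly, together with a
Hodge class in that component. Beyond the basic properties of coherent
sheaves and their Chern classes, the one result of complex geometry that
we quote is the relative form of Serre's Theorem A.

Several ingredients are borrowed. The Hodge class is one of those
introduced by Weil \cite{We} and used in \cite{Zu,V02}. Induction on the
rank, through sheaves having no subsheaf of intermediate rank, is the
scheme of \cite{BL} and \cite{V02}. The treatment of torsion sheaves is
the usual d\'evissage \cite{BoS}, and generation by external products is
classical when $C$ is replaced by a projective space
\cite[Expos\'e VI]{SGA}. The product of a curve and a three-dimensional
torus without subvarieties appears in \cite{Vi}, as an example of a
fourfold containing no surface. Finally, the use of Galois conjugation to
exclude Hodge classes on a torus comes from \cite{V04}; see also
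\cite{BZ}.

\section{Vanishing of the second Chern class on a product}\label{van}

Throughout this section $X=C\times Y$, where the factors are connected
and satisfy the following conditions.
\begin{enumerate}
\item\label{a} $C$ is a smooth projective curve.
\item\label{b} $Y$ is a compact K\"ahler threefold with
$\Hdg^2(Y)=\Hdg^4(Y)=0$.
\end{enumerate}

\begin{prop}\label{c2}
Every coherent analytic sheaf $\cF$ on $X$ has $c_2(\cF)=0$ in
$H^4(X,\QQ)$.
\end{prop}

All sheaves below are coherent and analytic, and rank means generic rank.
We denote by $K_0(M)$ the Grothendieck group of such sheaves on a compact
complex manifold $M$. Let $q:X\to C$ and $p:X\to Y$ be the projections.
For sheaves $\cA$ on $C$ and $\cG$ on $Y$, put
$\cA\boxtimes\cG=q^*\cA\otimes p^*\cG$. This is exact in each variable.
We use two standard facts.

\begin{itemize}
\item[(A)] The Chern character
$\ch=\rk+c_1+(\frac12c_1^2-c_2)+\cdots$ is an additive map
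$K_0(M)\to H^*(M,\QQ)$. It commutes with flat pull-back and satisfies
$\ch(L\otimes\cF)=\ch(L)\ch(\cF)$ for a line bundle $L$. If $M$ is
K\"ahler, its components are Hodge classes. (See \cite{AH}, and
\cite[Section 1]{Gr}.)

\item[(B)] If $H$ is an ample line bundle on $C$ and $\cF$ is a sheaf on
$X$, then for large $m$ the direct image
$\cG=p_*(\cF\otimes q^*H^m)$ is coherent and the natural map
$H^{-m}\boxtimes\cG\to\cF$ is onto. This is the relative Theorem A of
Grauert and Remmert (\cite{GR}, \cite[Chapter IV]{BaS}), and it holds for
any compact complex space $Y$.
\end{itemize}

The main step is the following statement.

\begin{prop}\label{gen}
The group $K_0(X)$ is generated by the classes $[L\boxtimes\cG]$, where
$L$ is a line bundle on $C$ and $\cG$ is a sheaf on $Y$.
\end{prop}

\noindent{\bf Proof of Proposition \ref{c2}, granting Proposition
\ref{gen}.} By (A) and condition \ref{b}, a sheaf $\cG$ on $Y$ has
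$\ch_1(\cG)=\ch_2(\cG)=0$. Hence
$$\ch(L\boxtimes\cG)=\bigl(1+q^*c_1(L)\bigr)
\bigl(\rk\cG+p^*\ch_3(\cG)\bigr).$$
The two properties
$$c_1(\cF)\in q^*H^2(C,\QQ),\qquad \ch_2(\cF)=0$$
thus hold for $\cF=L\boxtimes\cG$, and by additivity they hold for every
$\cF$. Since $C$ is a curve, the first gives $c_1(\cF)^2=0$. So
$c_2(\cF)=\frac12c_1(\cF)^2-\ch_2(\cF)=0$.
\cqfd

\noindent{\bf Proof of Proposition \ref{gen}.} Let $P\subset K_0(X)$ be
the subgroup generated by the classes $[L\boxtimes\cG]$. Line bundles
generate $K_0(C)$, so $P$ contains $[\cA\boxtimes\cG]$ for every sheaf
$\cA$ on $C$. We prove that $[\cF]\in P$ by induction on $r=\rk\cF$.

\medskip
\noindent\emph{Rank zero.} The threefold $Y$ contains no curve and no
surface: as $Y$ is K\"ahler, such a subvariety would have a nonzero
class, against condition \ref{b}. It follows that every irreducible
analytic subset $Z\neq X$ lies in a fibre of $p$ or of $q$. Indeed, if
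the irreducible analytic set $p(Z)$ is not a point, it is $Y$, and so
$\dim Z=3$. A nonempty fibre of $Z\to C$ then has dimension at least $2$,
so it is a whole slice $\{c\}\times Y$, and $Z$ equals this slice.

Let $\cF$ have rank $0$. Its support lies in finitely many such fibres.
By the Nullstellensatz and compactness, $\cI_1\cdots\cI_n\cF=0$, where
each $\cI_j$ is the ideal sheaf of a fibre of $p$ or $q$, repetitions
being allowed. Each successive quotient of the filtration
$$\cF\supset\cI_1\cF\supset\cI_1\cI_2\cF\supset\cdots\supset0$$
is a sheaf on a single reduced fibre. It is therefore of the form
$\cA\boxtimes\cO_y$ or $\cO_c\boxtimes\cG$, where $\cO_y$ and $\cO_c$ are
structure sheaves of points. Hence $[\cF]\in P$.

\medskip
\noindent\emph{Positive rank.} By the previous case we may divide $\cF$
by its torsion, and assume that it is torsion free of rank $r>0$. By (B)
there is a nonzero morphism
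$$u:L\boxtimes\cG\longrightarrow\cF,$$
with $L$ a line bundle on $C$ and $\cG$ a sheaf on $Y$. Choose one for
which $s=\rk\cG$ is as small as possible. We have $s>0$ because $\cF$ is
torsion free. Moreover $\cG$ has no subsheaf $\cG'$ with $0<\rk\cG'<s$.
Otherwise $u$ would either be nonzero on $L\boxtimes\cG'$ or factor
through $L\boxtimes(\cG/\cG')$, and both contradict the minimality of $s$.

We claim that $\ker u$ has rank $0$. Consider the points $(c,y)$ such
that $\cF$ is locally free near $(c,y)$ and $\cG$ is locally free near
$y$. They form the complement of a proper analytic subset, and near each
of them $u$ is given by an $r\times s$ matrix $U$ of holomorphic
functions. Since $u\neq0$ and $\cF$ is torsion free, we can choose such a
point with $U(c,y)\neq0$. Restrict $u$ to the slice through this point.
We obtain a morphism of sheaves on $Y$,
$$u_c:\cG\longrightarrow\cF|_{\{c\}\times Y},$$
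given near $y$ by the matrix $U(c,\cdot)$. Its kernel is a subsheaf of
$\cG$ of rank less than $s$, hence of rank $0$. So some $s\times s$ minor
of $U(c,\cdot)$ is not identically zero. The same minor of $U$ is then not
identically zero, which proves the claim.

Consequently $\coker u$ has rank $r-s<r$. By induction all the terms on
the right of
$$[\cF]=[L\boxtimes\cG]-[\ker u]+[\coker u]$$
belong to $P$.
\cqfd

\section{An explicit example}\label{ex}

Let $C=\CC/\ZZ[i]$, with coordinate $z$ and its usual complex structure.
Let $Y$ be the \emph{real} torus $\CC^3/\ZZ[i]^3$, with coordinates
$x_0,x_1,x_2$. We identify cohomology classes on a torus with constant
differential forms. The forms $dz$, $dx_j$ and their conjugates have
periods in $\ZZ[i]$.

Fix a cube root $\theta$ of $2+i$ and a primitive cube root of unity
$\zeta$, and put
$$\sigma_a=dx_0+\zeta^a\theta\,dx_1+\zeta^{2a}\theta^2\,dx_2,
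\qquad a\in\ZZ/3.$$
Then
\begin{equation}\label{det}
\sigma_0\wedge\sigma_1\wedge\sigma_2=\delta\,dx_0\wedge dx_1\wedge dx_2,
\end{equation}
where $\delta\neq0$ is the Vandermonde determinant of
$\theta,\zeta\theta,\zeta^2\theta$. In particular the six forms
$\sigma_a,\overline{\sigma}_a$ are a basis of $H^1(Y,\CC)$. We make $Y$
into a complex torus by giving it the translation invariant complex
structure for which
$$H^{1,0}(Y)=\langle\sigma_0,\sigma_1,\overline{\sigma}_2\rangle,\qquad
H^{0,1}(Y)=\langle\overline{\sigma}_0,\overline{\sigma}_1,\sigma_2\rangle.$$

On the four-dimensional complex torus $X=C\times Y$, consider the nonzero
class
$$\beta=d\overline{z}\wedge dx_0\wedge dx_1\wedge dx_2\in H^4(X,\ZZ[i]).$$
By (\ref{det}) it is a multiple of
$d\overline{z}\wedge\sigma_0\wedge\sigma_1\wedge\sigma_2$, so it has type
$(2,2)$. Its real and imaginary parts are then integral classes of type
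$(2,2)$, and therefore
\begin{equation}\label{hodge}
\Hdg^4(X)\neq0.
\end{equation}
It remains to check condition \ref{b} of Section \ref{van}.

\begin{prop}\label{nohodge}
The torus $Y$ satisfies $\Hdg^2(Y)=\Hdg^4(Y)=0$.
\end{prop}

\noindent{\bf Proof.} Let $K=\QQ(i,\zeta)$ and
$N=K(\theta,\overline{\theta})$. If $(2+i)^m(2-i)^n$ is a cube in $K$,
then its norm to $\QQ(i)$, which is its square, is a cube in $\QQ(i)$.
Since $2+i$ and $2-i$ are non-associate primes of $\ZZ[i]$, both $m$ and
$n$ are then divisible by $3$. By Kummer theory the Galois group of $N/K$
consists of the nine automorphisms
$$\theta\mapsto\zeta^s\theta,\qquad
\overline{\theta}\mapsto\zeta^{-t}\overline{\theta},\qquad s,t\in\ZZ/3.$$
Let this group act on the ring $H^*(Y,\QQ)\otimes N$ through the
coefficients. It fixes $dx_j$ and $d\overline{x}_j$, which are defined
over $\QQ(i)$. So it acts on our basis by
$$\sigma_a\mapsto\sigma_{a+s},\qquad
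\overline{\sigma}_a\mapsto\overline{\sigma}_{a+t},$$
and it permutes, up to sign, the exterior monomials in these six forms.
In degree $2$ there are three orbits of monomials, represented by
$$\sigma_0\wedge\sigma_1,\qquad
\overline{\sigma}_0\wedge\overline{\sigma}_1,\qquad
\sigma_0\wedge\overline{\sigma}_2.$$
These have types $(2,0)$, $(0,2)$, $(2,0)$. The orbits in degree $4$ are
represented by the complementary monomials, which have types $(1,3)$,
$(3,1)$, $(1,3)$.

Now expand a nonzero rational class of degree $2k$, where $k=1$ or $2$,
in the basis of monomials. The class is Galois invariant, so the
monomials with nonzero coefficient form a union of orbits. By the lists
above, one of them is not of type $(k,k)$. Hence the class is not a Hodge
class.
\cqfd

Proposition \ref{c2} thus applies to $X$, and gives $c_2(\cF)=0$ for
every coherent analytic sheaf $\cF$. This also holds in $H^4(X,\ZZ)$,
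which has no torsion. Together with (\ref{hodge}), it proves Theorem
\ref{main}.
\cqfd

\begin{rema}
The automorphism $(z,x)\mapsto(-iz,ix)$ of $X$ acts on $H^{1,0}(X)$ with
eigenvalues $i,i,-i,-i$, and $\beta$ spans the fourth exterior power of
its $i$-eigenspace in $H^1(X,\CC)$. So $X$ is a special member of the
family considered in \cite{V02}, and the Hodge classes are the same as
there. Unlike the general member, $X$ contains curves and divisors. The
criterion of \cite{V02} therefore does not apply to it. Conversely, our
argument uses the projection to $Y$, and it does not reprove that
criterion, its application to the general member, or the results on
locally free resolutions in the appendix of \cite{V02}.
\end{rema}

\end{document}
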